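\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\In}{\operatorname{In}}

\title[Logarithmic Models beyond Generalized Hypersurfaces]{Logarithmic Models for Foliations with Dicritical Components and Saddle-Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S65, 37F75}
\keywords{Singular foliation, logarithmic form, dicritical component, saddle-node}

\begin{document}
\begin{abstract}
We determine which germs of codimension one holomorphic foliation on $(\C^n,0)$ have a logarithmic model; they may be dicritical and have saddle-nodes. For the weak models of an arbitrary foliation without saddle-nodes, we prove that all the obstructions lie in codimension two.
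\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Our aim is to decide which germs $\F$ of codimension one holomorphic foliation on $(\C^n,0)$, $n\geq2$, have a logarithmic model. F. Cano and N. Corral \cite{CC20} proved that a model exists for {\em generalized hypersurfaces}, that is, for non-dicritical foliations without hidden saddle-nodes. The case $n=2$ is in \cite{Cor}. They left the dicritical case as a question. We replace their two hypotheses by one condition, which is also necessary.

\begin{theorem}\label{th:main}
The germ $\F$ has a logarithmic model at the origin if and only if it is tame. The poles of the model are unique, and its residues are unique up to a common factor.
\end{theorem}

Let us explain the terms. Let $\omega$ be a holomorphic generator of $\F$ with coprime coefficients. A {\em test} at a point $p$ is a holomorphic germ $\phi:(\C^2,0)\to(\C^n,p)$ with $\phi^*\omega\neq0$. It is {\em simple} if $\phi^*\F$ is regular or has a simple singularity. We call {\em strong} every separatrix of such a germ except the weak separatrix of a saddle-node. In particular, the leaf through a regular point is strong. Consider a closed logarithmic form
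$$
\theta=\sum_i\lambda_i\frac{df_i}{f_i}
$$
and the simple tests whose image is not contained in its poles. We say that $\theta$ {\em matches} such a test $\phi$ if the poles of $\phi^*\theta$ are exactly the strong separatrices of $\phi^*\F$, with the same Camacho--Sad indices. We say that $\theta$, or the foliation that it defines, is a {\em logarithmic model} at $p$ if it matches all these tests at $p$. For generalized hypersurfaces this is the notion of \cite{CC20}, since the two-dimensional notion used there is invariant under blowing-ups.

The germ $\F$ is {\em tame} if every curve that a simple test $\phi$ contracts to the origin is a strong separatrix of $\phi^*\F$. So non-invariant divisors and weak separatrices are forbidden only in the fiber over the origin. Generalized hypersurfaces are tame. For $n=2$, the tame germs are the non-dicritical second type foliations of Mattei and Salem \cite{MS}; second type foliations in dimension three are studied in \cite{CM}. For $n\geq3$, a tame germ can both be dicritical and have saddle-nodes (Example \ref{ex:tame}). No invariant hypersurface is assumed in Theorem \ref{th:main}: the proof constructs the poles of $\theta$.

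For the other foliations one has to ask for less. Even $dx/x-dy/y$ is not a model for its own foliation, because it becomes holomorphic along the exceptional line. We say that $\theta$ is {\em adapted} at $p$ if it matches every simple test $\phi$ at $p$ for which $\phi^*\theta$ has a pole. It is a {\em weak logarithmic model} at $p$ if it also matches every {\em irrational} test, that is, every simple test giving a non-degenerate singularity with index outside $\Q$. We say that $\F$ is {\em complex hyperbolic} on an open set if no test at any of its points gives a saddle-node. For complex hyperbolic germs in dimension two, weak models were constructed in \cite{CC06}; see also \cite{BrM}. Those models match, in addition, the resonant points of the minimal reduction. In higher dimension, the problem is decided in codimension two.

\begin{theorem}\label{th:purity}
Let $\F$ and $\theta$ be defined on an open set $U\subset\C^n$, and let $Z\subset U$ be an analytic set of codimension at least three.
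\begin{enumerate}
\item[(a)] If $\theta$ is adapted at every point of $U\setminus Z$, then it is adapted at every point of $U$.
\item[(b)] If $\F$ is complex hyperbolic on $U$ and $\theta$ is a weak model at every point of $U\setminus Z$, then it is a weak model at every point of $U$.
\end{enumerate}
\end{theorem}

There is no hypothesis on $\F$ in (a). We deduce an existence theorem that allows dicritical divisors over the origin.

\begin{theorem}\label{th:existence}
Let $\F$ be complex hyperbolic near $0\in\C^n$ and non-dicritical outside an analytic set $Z$ of codimension at least three. For a hypersurface germ $(S,0)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $S$ is the polar set of a form $\theta$ adapted at every point near the origin.
\item[(ii)] At every $p\in S\setminus Z$ near the origin, $S$ is the union of all the germs at $p$ of invariant hypersurfaces.
\end{enumerate}
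The residues of $\theta$ are then unique up to a common factor. Moreover, $\theta$ is a weak model near the origin if and only if $S$ contains every nearby point outside $Z$ that has an irrational test.
\end{theorem}

If $\F$ is dicritical in codimension two as well, analytic separatrices are not enough. Example \ref{ex:hilbert} has no weak model, although all its isolated separatrices are planes.

Sections \ref{sec:simple} and \ref{sec:models} express these notions through $\C$-divisors, following \cite{CC06,CC20}. Theorem \ref{th:main} is proved in Section \ref{sec:tame}, and Theorems \ref{th:purity} and \ref{th:existence} in Section \ref{sec:dic}. Section \ref{sec:log} contains the examples. For Theorems \ref{th:main} and \ref{th:purity}, reduction of singularities of foliations is used only in dimensions two and three. Continuing separatrices along an invariant fiber is an idea of Cano and Cerveau \cite{CCe}. Combining indices with negative definiteness goes back to Camacho \cite{Cam}, and the monodromy of residues on surfaces is studied in \cite{San}.

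\section{Simple Points and Reduction of Singularities}\label{sec:simple}

A {\em $\C$-divisor} is a finite complex linear combination of irreducible hypersurfaces. We write $(g)$ for the divisor of a function. Pull-backs, multiplicities $\nu_0$ and intersection numbers are extended by linearity. The form $\theta$ above corresponds to $\D=\sum\lambda_i(f_i)$.

An {\em arc} at $p$ is a holomorphic germ from $(\C,0)$ sending $0$ to $p$. A nonzero $1$-form is nonzero on a general arc $p+sv+s^2w$. By resolution of singularities, a $1$-form that is nonzero on an irreducible analytic germ is nonzero on some arc of this germ. The arc can be chosen not to lie in a given proper analytic subset.

We recall some facts from \cite{CCe,Can}; see also \cite[Section 2]{CM}. A point $q$ is {\em simple} if, in formal coordinates, the foliation is generated by
\begin{equation}\label{eq:normal}
\hat\eta=\sum_{i=1}^k\lambda_i\frac{dx_i}{x_i}+\varphi\sum_{i=2}^\tau\alpha_i\frac{dx_i}{x_i},\qquad 1\leq k\leq\tau.
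\end{equation}
Here either $\varphi=0$ and $k=\tau$, or the $\lambda_i$ are positive integers and $\varphi$ is a nonzero series in $x_1^{\lambda_1}\cdots x_k^{\lambda_k}$ without constant term. Both lists $(\lambda_1,\dots,\lambda_k)$ and $(\alpha_{k+1},\dots,\alpha_\tau)$ are {\em non-resonant}: they satisfy no nontrivial linear relation with nonnegative integer coefficients. Regular points are the case $\tau=1$. The formal invariant hypersurfaces are $H_i=\{x_i=0\}$, $i\leq\tau$. Those with $i\leq k$ are {\em strong} and the others are {\em weak}. We put
$$
R_q=\lambda_1H_1+\dots+\lambda_kH_k,\qquad \R_q=\C\cdot R_q.
$$
For a simple test $\phi$, we denote by $\R(\phi)$ the line attached in this way to $\phi^*\F$.

A {\em reduction} is a composition $\pi:(M,K)\to(\C^m,0)$, $K=\pi^{-1}(0)$, of blowing-ups with smooth invariant centers, with the following properties. The exceptional divisor $E$ has smooth components. Every point $q\in M$ is simple, $E\cup H_1\cup\dots\cup H_\tau$ has normal crossings at $q$, and at most one $H_i$ is not contained in $E$. Reductions exist for $m\leq3$ \cite{Sei,Can}, and for generalized hypersurfaces in any dimension \cite[Section 6]{CC20}. The strong hypersurfaces converge, since one that is not in $E$ is the graph of a formal solution of Briot--Bouquet equations.

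\begin{lemma}\label{lem:pull}
If $\psi$ is a simple test at a simple point $q$, then $\psi^*R_q$ generates $\R(\psi)$.
\end{lemma}
\begin{proof}
Since $\psi$ is a test, $x_i\circ\psi\neq0$ for $i\leq\tau$. Factoring these series, we get
$$
\psi^*\hat\eta=\sum_jc_j\frac{dg_j}{g_j}+\alpha,\qquad \psi^*R_q=\sum_jc_j(0)(g_j),
$$
where the $g_j$ define distinct formal branches, and the $c_j$ and $\alpha$ have no poles. If $g_j$ does not divide $c_j$, then $g_j=0$ is a separatrix of $\psi^*\F$. Take formal coordinates in which $\psi^*\F$ has the normal form $a\,du/u+b\,dv/v$, with $a(0)\neq0$. The separatrices lie in $uv=0$, so there are formal series $a',b'$ with
$$
\psi^*\hat\eta=a'\frac{du}u+b'\frac{dv}v,\qquad \psi^*R_q=a'(0)(u)+b'(0)(v).
$$
As $(a',b')=(a'/a)(a,b)$, this divisor belongs to $\R(\psi)$. Its multiplicity is $\sum_{i\leq k}\lambda_i\nu_0(x_i\circ\psi)$, which is nonzero by non-resonance.
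\end{proof}

Let $H=\{x=0\}$ be a smooth invariant hypersurface. Write a local generator as $a\,dx+x\alpha$ with $a|_H\neq0$, and put $\beta_H=(\alpha/a)|_H$. This meromorphic form is closed, by integrability. Multiplying $x$ by a unit $g$ adds $-(dg/g)|_H$ to it. So the forms $\beta_H$ define a flat meromorphic connection on the normal bundle of $H$, whose residues are the opposites of the Camacho--Sad indices; see \cite[Section 3]{Per}. If $\theta$ has residue $\lambda\neq0$ along $H$, then
$$
\delta_H=\beta_H-\Big(\frac\theta\lambda-\frac{dx}x\Big)\Big|_H
$$
is a closed meromorphic form on $H$ that does not depend on $x$.

\begin{lemma}\label{lem:bott}
Let $q$ be a point of a reduction and let $\D$ be a germ of $\C$-divisor at $q$, with form $\theta$, whose components are invariant or exceptional. Let $H$ be an invariant component of $\D$. Then $\D\in\R_q$ if and only if $\delta_H$ is holomorphic at $q$. Moreover, the germ of $R_q$ at any nearby point $q'\in\Supp R_q$ generates $\R_{q'}$.
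\end{lemma}
\begin{proof}
Holomorphy can be checked in the formal coordinates of (\ref{eq:normal}). Say $H=H_j$. If $j>k$, the coefficient of $dx_1$ in $\beta_H$ is $\lambda_1/(\alpha_jx_1\varphi)$. It has a multiple pole, so both conditions fail. If $j\leq k$, then $\varphi|_H=0$ and
$$
\beta_H=\sum_{i\leq k,\ i\neq j}\frac{\lambda_i}{\lambda_j}\frac{dx_i}{x_i}.
$$
Thus $\delta_H$ is holomorphic exactly when $R_q/\lambda_j-H$ and $\D/\lambda-H$ have the same restriction to $H$. By normal crossings, this means that they are equal. For the last assertion, apply the criterion to $\D=R_q$, first at $q$ and then at $q'$.
\end{proof}

In particular, $\R_q$ does not depend on the coordinates.

\section{Divisorial Models}\label{sec:models}

The form $\theta$ matches $\phi$ if and only if $\phi^*\D$ generates $\R(\phi)$. Also, $\phi^*\theta$ is holomorphic if and only if $\phi^*\D=0$. So the definitions of the Introduction read as follows.

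\begin{definition}
Let $\phi$ run over the simple tests at $p$ whose image is not contained in $\Supp\D$. The $\C$-divisor $\D$ is {\em adapted} at $p$ if $\phi^*\D\in\R(\phi)$ for all $\phi$. An adapted divisor is a {\em model} at $p$ if $\phi^*\D\neq0$ for all $\phi$, and a {\em weak model} if $\phi^*\D\neq0$ for all irrational $\phi$.
\end{definition}

\begin{lemma}\label{lem:arc}
Given an arc $\gamma$ at $p$ and a nonzero germ of function $h$, there is a simple test $\phi$ at $p$ with $\phi(u,0)=\gamma(u)$ and $h\circ\phi\neq0$.
\end{lemma}
\begin{proof}
Use coordinates centered at $p$, and choose an arc $\epsilon$ with $\epsilon^*(h\omega)\neq0$. Then $\gamma(u)+\epsilon(v)$ is a test. Blowing up repeatedly along $v=0$ gives the tests $\gamma(u)+\epsilon(u^Nv)$, which are simple for large $N$ by \cite{Sei}.
\end{proof}

It follows that the support of an adapted divisor is invariant. Otherwise it would contain a non-invariant arc lying in only one component, and Lemma \ref{lem:arc} would give a simple test such that $\phi^*\D$ contains a non-invariant curve. In particular, no test has its image in the support.

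We shall use two elementary facts. First, divisors supported in a given hypersurface germ are determined by their restriction to a general plane through the base point. Second, suppose that at each point of a connected set the germ of $\D_0$ is nonzero and the germ of $\D_1$ is a multiple of it. Then the factor is locally constant, hence constant.

\begin{proposition}\label{prop:read}
Let $\pi$ be a reduction of $\F$, let $p$ be a point near the origin, and let $h$ be a nonzero germ of function at $p$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\D$ is adapted at $p$.
\item[(b)] The condition defining adapted divisors holds for the tests with $h\circ\phi\neq0$.
\item[(c)] $(\pi^*\D)_q\in\R_q$ for every $q\in\pi^{-1}(p)$.
\end{enumerate}
The same holds for models, if in (c) the germs are required to be nonzero.
\end{proposition}
\begin{proof}
Clearly (a) implies (b). Assume (b). Let $\psi$ be a general plane through $q$, in local coordinates, and let $\sigma$ be a reduction of $\psi^*\pi^*\F$. At each $z\in\sigma^{-1}(0)$, the divisor $\sigma^*\psi^*R_q$ generates $\R_z$ by Lemma \ref{lem:pull}, and $\sigma^*\psi^*\pi^*\D$ belongs to $\R_z$ by (b). Since $\sigma^{-1}(0)$ is connected, $\psi^*\pi^*\D=c\,\psi^*R_q$ for a constant $c$. Hence $(\pi^*\D)_q=cR_q$.

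Assume (c) and let $\phi$ be a simple test at $p$. The images of the centers are invariant, so they do not contain the image of $\phi$. Hence $\phi\circ\sigma=\pi\circ\psi$, where $\sigma$ is a composition of point blowing-ups and $\psi$ is holomorphic \cite[Appendix I]{CC20}. Let $R$ generate $\R(\phi)$. Every $z\in\sigma^{-1}(0)$ is simple. By Lemma \ref{lem:pull}, $\sigma^*R$ generates $\R_z$ and $\sigma^*\phi^*\D=\psi^*\pi^*\D$ belongs to $\R_z$. By connectedness, $\phi^*\D=cR$.

In the case of models, $c\neq0$ in both arguments.
\end{proof}

\begin{corollary}\label{cor:basic}
Let $\D$ be adapted to $\F$ at $p$.
\begin{enumerate}
\item Let $\Phi:(\C^m,0)\to(\C^n,p)$ satisfy $\Phi^*\omega\neq0$, with $m\in\{2,3\}$. Then $\Phi^*\D$ is adapted to $\Phi^*\F$ at $0$, and it is a model if $\D$ is one.
\item If the germ of $\F$ at $p$ has a reduction, then $\D$ is adapted at all points near $p$.
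\item If $\F$ has a model $\D_0$ at $p$, then $\D$ is a multiple of $\D_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), use condition (b), where $h$ is the common factor of $\Phi^*\omega$. For (2), condition (c) is open by Lemma \ref{lem:bott}, and $\pi$ is proper. For (3), restrict to a general plane, take a reduction, and use the connectedness of its exceptional fiber.
\end{proof}

\section{Divisorial Models for Tame Foliations}\label{sec:tame}

In this section we prove Theorem \ref{th:main}. Uniqueness is Corollary \ref{cor:basic}(3).

Suppose that $\D$ is a model at the origin, and let $\Gamma$ be a curve contracted to the origin by a simple test $\phi$. The germ of $\phi$ at each point of $\Gamma$ is again a simple test at the origin, so $\phi^*\D$ is nonzero there. Thus $\Gamma\subset\Supp\phi^*\D$, and $\Gamma$ is a strong separatrix. This shows that $\F$ is tame.

For the rest of the section we assume that $\F$ is tame, and we construct a model.

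\subsection{Dimensions Two and Three}

\begin{proposition}\label{prop:low}
If $\Phi:(\C^m,0)\to(\C^n,0)$ satisfies $\Phi^*\omega\neq0$ and $m\in\{2,3\}$, then $\Phi^*\F$ has a model at the origin.
\end{proposition}
\begin{proof}
Let $\pi:(M,K)\to(\C^m,0)$ be a reduction of $\Phi^*\F$. We claim that
\begin{equation}\label{eq:fiber}
(K,q)\subset\Supp R_q\qquad\text{for every }q\in K.
\end{equation}
Otherwise, take an arc of $K$ at $q$ that is not contained in $\Supp R_q$. Apply Lemma \ref{lem:arc} to it, with $h$ the common factor of $\pi^*\Phi^*\omega$, and call the resulting test $\psi$. Then $\Phi\circ\pi\circ\psi$ is a simple test for $\F$ that contracts $v=0$. By Lemma \ref{lem:pull}, this curve is not a strong separatrix, which contradicts tameness.

By (\ref{eq:fiber}) and Lemma \ref{lem:bott}, the lines $\R_q$ form a local system on $K$. Blowing-ups with smooth centers preserve the fundamental group, so $K$ has a basis of simply connected neighborhoods. Hence $H^1(K,\C^*)=0$ and the local system is trivial. A nonzero section gives a $\C$-divisor $\D'$ on $(M,K)$ that generates $\R_q$ at every $q\in K$.

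An irreducible curve $C\subset K$ lies in some component $H$ of $\D'$. Let $\lambda$ be the coefficient of $H$. The connection $\beta_H$ is logarithmic, with residue divisor $(\D'/\lambda-H)|_H$. By the Camacho--Sad formula, the class of this divisor in $H^2(H,\C)$ is that of $-H|_H$. Therefore $\D'\cdot C=0$.

Put $\D=\pi_*\D'$. The divisor $\D'-\pi^*\D$ is exceptional and has degree zero on all the curves of $K$. It vanishes, by the negativity lemma \cite[Lemma 3.39]{KM} applied to its real and imaginary parts. By Proposition \ref{prop:read}, $\D$ is a model.
\end{proof}

\begin{remark}
Tameness was used only to obtain (\ref{eq:fiber}). So for $n\leq3$ a germ is tame if and only if (\ref{eq:fiber}) holds on one of its reductions. For $n=2$ this says that it is non-dicritical and of second type.
\end{remark}

\subsection{Arbitrary Dimension}

Let $n\geq4$. We glue the models of Proposition \ref{prop:low} by means of power sums of roots. Choose coordinates $(t,y)\in\C\times\C^{n-1}$ such that the $t$-axis is not invariant.

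\smallskip
{\em Step 1: normalization.} For a germ $g:(\C^l,0)\to(\C^{n-1},0)$ with $l\in\{1,2\}$, put $\Phi_g(t,s)=(t,g(s))$. Then $\Phi_g^*\omega\neq0$, so $\Phi_g^*\F$ has a model $\D_g$. The projection of a plane onto the $t$-axis is a simple test. Hence the intersection number of $\D_g$ with this axis is defined and nonzero, and we normalize it to be $1$. By Corollary \ref{cor:basic}, for any germ $j$ between spaces of dimension one or two,
$$
\D_{g\circ j}=(\operatorname{id}\times j)^*\D_g.
$$
Write $\D_g=\sum\lambda_i(F_{g,i})$, where the $F_{g,i}(t,s)$ are distinct irreducible Weierstrass polynomials in $t$ and $\lambda_i\neq0$. The divisor $\D_g$ is determined by
$$
\Lambda_g=\sum_i\lambda_i\frac{\partial_tF_{g,i}}{F_{g,i}}=\sum_{m\geq0}p_{m,g}(s)\,t^{-m-1}.
$$
The $p_{m,g}$ are holomorphic, and $p_{m,g\circ j}=p_{m,g}\circ j$.

\smallskip
{\em Step 2: lines.} For $v\in\C^{n-1}$ and $g(s)=sv$, write $p_{m,g}=\sum_dP_{m,d}(v)s^d$. Applying Step 1 to linear planes, we see that $P_{m,d}$ is a homogeneous polynomial of degree $d$ on each two-dimensional subspace. So it is a polynomial of degree at most $d$ on each affine line. By Lagrange interpolation it is a polynomial on $\C^{n-1}$. The formal series $P_m=\sum_dP_{m,d}$ converges on every line through the origin, so it converges by Hartogs' theorem.

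\smallskip
{\em Step 3: arcs.} We claim that $p_{m,g}=P_m\circ g$ for every arc $g$. Write $g(s)=s\,w(s)$ and put $G(s,u)=u\,w(s)$. On the plane $u=0$, the form $\Phi_G^*\omega$ is a nonzero multiple of $dt$. Since $\Supp\D_G$ is invariant, it meets this plane only along $t=0$. Thus the $F_{G,i}(t,s_0,u)$ are Weierstrass polynomials for each small $s_0$.

By Corollary \ref{cor:basic}(2), $\D_G$ is adapted at $(0,s_0,0)$. By parts (1) and (3) of the same corollary, its restriction to $s=s_0$ is a multiple of the model attached to the line $u\mapsto u\,w(s_0)$. The factor is $\sum\lambda_i\deg F_{G,i}=1$. Hence $p_{m,G}(s_0,u)=P_m(u\,w(s_0))$ for all small $s_0$, that is, $p_{m,G}=P_m\circ G$. Setting $u=s$ proves the claim.

\smallskip
{\em Step 4: the divisor.} By Kronecker's criterion, a series $\sum c_mt^{-m-1}$ over a field is rational in $t$ if and only if the matrix $(c_{i+j})$ has finite rank. Let $V_d$ be the set of $v\in\C^{n-1}$ such that all minors of size $d$ of $(P_{i+j})$ vanish on the line $\C v$. These sets are algebraic, and they cover $\C^{n-1}$ because each $\Lambda_g$ is rational. By Baire's theorem one of them is the whole space. Hence
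$$
\sum_mP_m(y)\,t^{-m-1}=\frac{Q(t,y)}{F(t,y)},
$$
where $Q$ and $F$ are coprime polynomials in $t$ with meromorphic coefficients, $F$ is monic and $\deg Q<\deg F$.

Choose a hypersurface germ $W\subset\C^{n-1}$ containing the poles of these coefficients and the zeros of the resultant of $Q$ and $F$. For an arc $g$ not contained in $W$, Step 3 shows that $Q(t,g(s))/F(t,g(s))$ is $\Lambda_g$ in lowest terms. So $F(t,g(s))=\prod_iF_{g,i}$. The coefficients of $F$ are therefore holomorphic, and vanish at the origin, along all such arcs. By the valuative criterion they are holomorphic. Thus $F$ is a Weierstrass polynomial, and it is reduced because $F(t,g(s))$ is.

Along any arc of $F=0$ that does not lie over $W$, the function $Q/\partial_tF$ is a residue of some $\Lambda_g$, hence constant. It follows that its differential vanishes on each irreducible component $F_i=0$ of $F=0$. Let $\mu_i$ be its value there, and put $\D=\sum\mu_i(F_i)$. By partial fractions, $Q/F=\sum\mu_i\,\partial_tF_i/F_i$. So $\Phi_g^*\D=\D_g$ for every arc $g$. Restricting to lines, we obtain the same equality for every $g:(\C^2,0)\to(\C^{n-1},0)$.

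Finally, a simple test $\phi=(\phi_1,g)$ at the origin factors as $\Phi_g\circ(\phi_1,\operatorname{id})$. Therefore $\phi^*\D=(\phi_1,\operatorname{id})^*\D_g$ generates $\R(\phi)$. This completes the proof of Theorem \ref{th:main}.

\section{Divisorial Models for Dicritical Foliations}\label{sec:dic}

\subsection{Adapted Divisors in Dimension Three}

A compact curve in a smooth surface is {\em negative} if its intersection matrix is negative definite. We use three classical cases in which this happens.
\begin{enumerate}
\item[(N1)] The curve is contracted by a holomorphic map to $\C^3$ of generic rank two (Mumford).
\item[(N2)] The surface is projective and the curve is disjoint from an effective big divisor (Hodge index theorem, applied to the nef part of that divisor).
\item[(N3)] The curve is a proper part of a connected fiber of a proper map onto a disc (Zariski's lemma).
\end{enumerate}

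\begin{lemma}\label{lem:neg}
The polar set of a closed meromorphic $1$-form $\delta$ on a smooth surface cannot be a nonempty negative curve.
\end{lemma}
\begin{proof}
Suppose it is, with components $C_j$. The residue divisor of $\delta$ has zero cohomology class, so it has zero intersection with each $C_j$. By negativity, all the residues vanish. Hence $\delta$ has local meromorphic primitives, which differ by constants. They have a common polar divisor $W>0$. Their polar parts define a section of ${\mathcal O}(W)$ on each $C_j$ that is not identically zero. Thus $W\cdot C_j\geq0$ for all $j$, and $W^2\geq0$, a contradiction.
\end{proof}

The next proof selects a component by a maximum argument, as in the negativity lemma. Applying that argument to the real part of $\D$ itself keeps the dicritical components out of the positive part.

\begin{proposition}\label{prop:three}
A $\C$-divisor $\D$ on $(\C^3,0)$ that is adapted to a foliation at all points other than the origin is adapted at the origin.
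\end{proposition}
\begin{proof}
Let $\pi:(M,K)\to(\C^3,0)$ be a reduction, and write $\D'=\pi^*\D=\sum\lambda_HH$. Call $q\in M$ {\em good} if $\D'_q\in\R_q$, and {\em bad} otherwise. By Proposition \ref{prop:read}, the bad points lie in $K\cap\Supp\D'$, and we must show that there are none. Call a component of $\D'$ {\em bad} if it contains a bad point.

The components of $\D'$ are invariant or exceptional. Let $H$ be an invariant one, and define $\delta_H$ using $\pi^*\theta$. By Lemma \ref{lem:bott}, the bad points of $H$ form the polar set $C_H$ of $\delta_H$, which is a compact curve in $K$. By Lemma \ref{lem:neg}, $C_H$ is empty if it is negative. In particular, (N1) shows that every bad component is exceptional.

Suppose that bad components exist. Multiplying $\D$ by a constant, we may assume that one of them has coefficient $1$. Choose an exceptional divisor $A=\sum a_HH$, with positive coefficients on all the components of $E$, such that $-A$ is $\pi$-ample. Let
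$$
\kappa=\max\{\operatorname{Re}\lambda_H/a_H;\ H\text{ is bad}\}>0,
$$
and from now on let $H$ be a bad component attaining the maximum. Write
$$
\operatorname{Re}\D'-\kappa A=B^+-B^-,
$$
with $B^\pm$ effective real divisors without common components. Neither of them contains $H$. Every component of $B^+$ is a component of $\D'$, and it is not bad, by the choice of $\kappa$. So all the points of $B^+$ are good. Since $\operatorname{Re}\D'$ is a real combination of principal divisors, we have the numerical equivalence
\begin{equation}\label{eq:big}
B^+|_H\equiv-\kappa A|_H+B^-|_H.
\end{equation}

If $H$ is compact, it is projective and $B^+|_H$ is big, by (\ref{eq:big}). If $H$ is not compact, the Stein factorization of $\pi|_H$ maps it properly onto a disc, with connected central fiber $H\cap K$. By (\ref{eq:big}), $B^+$ has positive degree on a general fiber, so it meets the central fiber.

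In both cases $H$ contains a good point. Since $\lambda_H\neq0$, it is a strong hypersurface at that point, and so it is invariant. The nonempty curve $C_H$ is disjoint from $B^+$. It is therefore negative, by (N2) or (N3). This contradicts Lemma \ref{lem:neg}.
\end{proof}

\subsection{Adapted Divisors in Arbitrary Dimension}

We prove Theorem \ref{th:purity}(a) at a point of $Z$, which we take as the origin.

\begin{lemma}\label{lem:perturb}
Let $\phi$ be a test at the origin and let $N\geq1$. For almost every $c\in(\C^n)^3$, the germ
$$
\Phi(u,v,w)=\phi(u,v)+u^Nc_1+v^Nc_2+w^Nc_3
$$
satisfies $\Phi^{-1}(Z)=\{0\}$.
\end{lemma}
\begin{proof}
As a function of $(u,v,w)\neq0$ and $c$, this map is a submersion. So the preimage of $Z$ has dimension at most $3n$, and its fiber over almost every $c$ is discrete.
\end{proof}

Write $\In$ for the homogeneous part of lowest degree, and put
$$
\theta_\phi=\sum_i\lambda_i\,d\log\In(f_i\circ\phi).
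$$
Consider the following property of a test with all $f_i\circ\phi\neq0$:
\begin{equation}\label{eq:star}
\nu_0(\phi^*\D)\neq0\qquad\text{and}\qquad\theta_\phi\wedge\In(\phi^*\omega)\neq0.
\end{equation}
It is preserved when $\phi$ is changed by terms of sufficiently high order.

If $\phi^*\D$ is adapted to $\phi^*\F$, then (\ref{eq:star}) fails. Indeed, take a reduction of $\phi^*\F$ that begins by blowing up the origin, and let $L$ be the first exceptional line. If $\nu_0(\phi^*\D)\neq0$, then $L$ is a component of the transformed divisor, so it is invariant. The form $\delta_L$ is holomorphic by Proposition \ref{prop:read} and Lemma \ref{lem:bott}. It vanishes because $L$ is rational. In the chart $v=u\xi$, the forms $\In(\phi^*\omega)$ and $\theta_\phi$ are proportional to $du/u+\beta_L$ and $du/u+\beta_L-\delta_L$, respectively. So their exterior product is zero.

On the other hand, if $\D$ is not adapted at the origin, some test satisfies (\ref{eq:star}). Indeed, start with a simple test such that $\phi^*\D\notin\R(\phi)$. Blow up until the union of the support and the formal separatrices has normal crossings. By Lemma \ref{lem:pull} and connectedness, the failure persists at some point of the exceptional fiber. Replace $\phi$ by the test at that point. In formal coordinates,
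$$
\phi^*\D=\lambda(u)+\mu(v),\qquad \phi^*\F:\ (a+\cdots)\frac{du}u+(b+\cdots)\frac{dv}v,\qquad\lambda b\neq\mu a.
$$
If $\lambda+\mu=0$, one more blowing-up $v\mapsto uv$ makes this sum nonzero and keeps the inequality. Now (\ref{eq:star}) holds.

Apply Lemma \ref{lem:perturb} to this test, with $N$ large. By Corollary \ref{cor:basic}(1), $\Phi^*\D$ is adapted outside the origin of $\C^3$. By Proposition \ref{prop:three} it is adapted at the origin, and so is its restriction to $w=0$. But $\Phi(u,v,0)$ satisfies (\ref{eq:star}). This contradiction proves Theorem \ref{th:purity}(a).

\subsection{Weak Models}

We prove Theorem \ref{th:purity}(b). We already know that $\D$ is adapted everywhere. Suppose that $\phi$ is an irrational test at $0\in Z$ with $\phi^*\D=0$. In suitable linear coordinates,
\begin{equation}\label{eq:irr}
\nu_0(\phi^*\D)=0,\qquad \In(\phi^*\omega)=h\cdot(av\,du+bu\,dv),\qquad a/b\notin\Q.
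\end{equation}
Take $\Phi$ as in Lemma \ref{lem:perturb}, with $N$ large. Let $\pi:(M,K)\to(\C^3,0)$ be a reduction of $\Phi^*\F$, and put $\D'=\pi^*\Phi^*\D$. A general plane transverse to a singular curve of $M$ gives a test for $\F$. Since $\F$ is complex hyperbolic, all the invariant surfaces at the points of $M$ are therefore strong.

Let $\iota$ parametrize a general plane through $0\in\C^3$ by the coordinates $(u,v)$. This plane contains no curve of $\pi(E)$, and $\Phi\circ\iota$ satisfies (\ref{eq:irr}). Choose a nontrivial reduction $\sigma$ of $\iota^*\Phi^*\F$ such that $\iota\circ\sigma=\pi\circ\psi$ with $\psi$ holomorphic. It has no saddle-nodes. By (\ref{eq:irr}), its first exceptional line is invariant, has coefficient zero in $\psi^*\D'$, and contains a point of irrational index.

By the Camacho--Sad formula, an invariant exceptional curve with one point of irrational index has a second one. The dual graph is a tree. Following such points, we reach a point $z$ of irrational index with a non-exceptional separatrix $\Gamma$. At each point of this path, $\psi^*\D'$ is a multiple of a divisor containing both separatrices. So it vanishes along the whole path, and in particular at $z$.

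Put $q=\psi(z)$. By Lemma \ref{lem:pull}, $\psi^*R_q$ generates $\R_z$. This has three consequences. First, $\D'_q=0$. Second, $\psi(\Gamma)$ lies in a component $H_i$ of $R_q$, which is not exceptional by the choice of $\iota$. Third, some ratio $\lambda_j/\lambda_i$ is irrational.

Consider the singular curves of $M$ that have irrational index and lie locally in a non-exceptional invariant surface. Let $C$ be the connected component of their union that contains $q$. By Lemma \ref{lem:bott}, the vanishing of $\D'$ at a point is an open and closed condition on $C$. So $\D'$ vanishes along $C$. Since $\D$ is a weak model outside $Z$, general transverse planes show that $C\subset K$.

At each point of $C$ there is exactly one non-exceptional invariant surface. These germs glue to a smooth surface $H$ around $C$, in which $C$ is negative by (N1). Let $\rho_j$ be the residue of $\beta_H$ along a component $C_j$ of $C$. Along the other polar curves that meet $C$, the residues are rational. The Camacho--Sad formula on $H$ then gives
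$$
\sum_j\rho_j\,(C_j\cdot C_l)\in\Q\qquad\text{for every component }C_l.
$$
The intersection matrix is invertible over $\Q$, so all the $\rho_j$ are rational. This contradicts the definition of $C$ and completes the proof of Theorem \ref{th:purity}.

\subsection{Existence of Weak Models}

We prove Theorem \ref{th:existence}. At a point $p\notin Z$, the foliation is a generalized hypersurface. We use the following form of the theorem of Cano and Corral \cite[Theorem 4 and Section 7.3]{CC20}. Let $f=0$ be a reduced equation of the union of the invariant hypersurfaces at $p$. The residue $r$ of the logarithmic form $\omega/f$ is a holomorphic unit on the normalization of $f=0$, and
\begin{equation}\label{eq:local}
\sum_a r(a)\,S_a
\end{equation}
is a model at $p$. Here $a$ runs over the points of the normalization above $p$, and $S_a$ is the corresponding branch.

By Corollary \ref{cor:basic}(3), (i) implies (ii). Conversely, assume (ii). Let $f=0$ be a reduced equation of $S=\bigcup S_i$, let $\tilde S=\bigsqcup\tilde S_i$ be the normalization, and let $o_i\in\tilde S_i$ be the point above the origin. The residue $r$ of $\omega/f$ is a unit outside the preimage of $Z$, which has codimension at least two in $\tilde S$. By normality, $r$ and $1/r$ extend holomorphically. Put
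$$
\D=\sum_ir(o_i)\,S_i.
$$

Consider the holomorphic function $r(a)/r(b)$ on $X=\tilde S\times_S\tilde S$. By Corollary \ref{cor:basic}(2) and (3), the model (\ref{eq:local}) at $p\in S\setminus Z$ is proportional to the one at each nearby point of $S$. So this function is locally constant outside the preimage of $Z$. It is then constant on each irreducible component of $X$ that does not lie over $Z$. After shrinking, each of these components contains a point $(o_i,o_j)$. Hence
$$
r(a)/r(b)=r(o_i)/r(o_j)
$$
whenever $a\in\tilde S_i$ and $b\in\tilde S_j$ lie over the same point $p\notin Z$. Thus $\D$ is a model at every point of $S\setminus Z$. It is zero outside $S$, so it is adapted everywhere by Theorem \ref{th:purity}(a). The assertion on weak models follows from Theorem \ref{th:purity}(b).

Finally, suppose that two adapted divisors with support $S$ are not proportional. Some nonzero combination of them omits a component $S_i$, and its support satisfies (ii). But $S_i$ is invariant and meets that support in codimension two, hence at points outside $Z$. This is a contradiction, and uniqueness follows.

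\section{Logarithmic Models}\label{sec:log}

Any choice of reduced equations turns the divisors constructed above into forms $\theta$ with the properties stated in the Introduction. We end with examples that show the range of these results.

\begin{example}\label{ex:tame}
Consider the foliation on $(\C^3,0)$ given by
$$
\frac{dz}z+\sqrt2\,\frac{dw}w+z\,\frac{dw}{w-1},\qquad w=x/y.
$$
The blowing-up $\pi$ of the $z$-axis is dicritical, and after it all points are simple. The singular curves are given by $z=0$ and $w\in\{0,1,\infty\}$. The one with $w=1$ is a saddle-node whose strong surface is $z=0$. Thus both hypotheses of \cite{CC20} fail. The pull-back of $(z)+\sqrt2\,(x)-\sqrt2\,(y)$ generates $\R_q$ at every $q\in\pi^{-1}(0)$. By the second half of the proof of Proposition \ref{prop:read},
$$
\frac{dz}z+\sqrt2\,\frac{dx}x-\sqrt2\,\frac{dy}y
$$
is a logarithmic model, and the foliation is tame.
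\end{example}

\begin{example}
The plane foliation $x\,dy-(x+y)\,dx=0$ is non-dicritical. After the blowing-up $x=uy$ it is given by $(1+u)\,du/u+u\,dy/y$. This is a saddle-node whose weak separatrix is the exceptional line. So the foliation is not tame, and it has no logarithmic model.
\end{example}

\begin{example}\label{ex:hilbert}
Let ${\mathcal H}_5$ be the Hilbert modular foliation of degree five on ${\mathbb P}^2$, described by Mendes and Pereira \cite{MP}; see also \cite{BeM}. It leaves invariant the fifteen lines given by the symmetry planes of the icosahedron. It has sixteen radial singular points. Its other singular points are the fifteen double points of the arrangement, which are non-degenerate with indices $-\varepsilon^{\pm1}$, where $\varepsilon=(3+\sqrt5)/2$.

Let $\F$ be the cone over ${\mathcal H}_5$. After blowing-ups, every test for $\F$ induces a map to the blowing-up of ${\mathbb P}^2$ at the radial points. There the foliation is regular or simple non-degenerate at each point. Pull-backs of such germs have no hidden saddle-nodes \cite[Section 4]{CC20}, so $\F$ is complex hyperbolic. Along each singular line of $\F$, either the transversal type is radial or the two separatrices lie in invariant planes.

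A weak model near the origin would have nonzero residues on these planes, with ratio $\varepsilon^{\pm1}$ along each double line. Three mutually orthogonal symmetry planes meet pairwise in double lines. Multiplying the three ratios, we would find that an odd power of $\varepsilon$ equals $1$. Hence $\F$ has no weak logarithmic model near the origin.
\end{example}

Two questions are not settled here. We do not know whether Theorem \ref{th:purity}(b) holds in the presence of saddle-nodes. Nor do we know whether it holds when weak models are required to match every simple test that has no holomorphic first integral.

\end{document}
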